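\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{indentfirst}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\TopMV}{\mathcal T\!\mathit{op}\mathcal{MV}}
\newcommand{\TopLG}{\mathcal T\!\mathit{op}\,u\mathcal{LG}}

\begin{document}

\title{A Short Proof of the Topological Mundici Adjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem, due to Jia, Zhao and Yang and
independently to Meng, Shen and Zhang, that every topological
MV-algebra is the unit interval of a topological $\ell$-group.
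A carry rule for addition and a comparison lemma for topologies show,
in a single step, that the canonical group topology induces the given
topology and makes the lattice operations continuous.
The comparison lemma also yields the categorical adjunction.
As applications, we recover the retraction and separation theorems
and shorten the proof of the lifting for Riesz MV-algebras.
\end{abstract}

\section*{Introduction}

Chang's MV-algebras~\cite{Chang} are the algebraic models of
{\L}ukasiewicz logic. By a theorem of Mundici~\cite{Mundici}, each
MV-algebra $A$ is the interval $[0,u_A]$ of an abelian lattice-ordered
group ($\ell$-group) $G_A$ with strong unit $u_A$, and this
correspondence is an equivalence of categories.

Hoo~\cite{Hoo} began the study of MV-algebras whose operations are
continuous for a given topology. These behave much like topological
groups. For instance, the neighbourhoods of zero determine the
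topology~\cite{Weber}, and the topology is always
uniformizable~\cite{XY}. One is thus led to the following
\emph{lifting question}:

\medskip
\emph{Does the topology of a topological MV-algebra $A$ always extend
to a topology on $G_A$ for which the group and lattice operations are
continuous?}
\medskip

Jia and Yang~\cite{JY} constructed a canonical group topology on $G_A$
and reduced the question to two conditions. \emph{Summability} ensures
that this topology induces the original one on $A$, and \emph{strong
summability} asks in addition that it make the lattice operations
continuous. Jia, Zhao and Yang~\cite{JZY} then proved that both
conditions always hold. This gave an affirmative answer and an
adjunction lifting Mundici equivalence
\cite[Theorems~2.11 and~2.12]{JZY}.

Their proof verifies the two conditions one after the other. It cuts
group elements into layers and simulates addition by a sequence of maps
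between growing powers of $A$. To do so it uses subdirect
representation and the fact that truncated integer-affine functions are
MV-terms. Each condition then needs its own recursive choice of
neighbourhoods and its own backward induction. The second also needs a
further recursion to pass from zero to an arbitrary point.

\medskip
\noindent\textbf{The present paper.}
Both conditions are continuity statements, one about the truncation
$r(g)=g^+\wedge u_A$ and one about the positive part $g^+$. Instead of
estimating these maps on neighbourhoods, we take the coarsest
translation-invariant topology $\omega$ that makes both continuous.
The \emph{carry rule}
\[
(g+a)^+=g^++c,\qquad r(g+a)=r(g)\oplus c,\qquad
\text{where } c=a\odot r(g+u_A),
\]
shows that adding or subtracting one element $a\in A$ is jointly
continuous for $\omega$. An elementary lemma says that \emph{every}
topology with this property is coarser than the canonical one.
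Both continuity statements follow, at all points at once.

\medskip
\noindent\textbf{We obtain the following results.}
\begin{itemize}
\item \emph{Representation.} The canonical topology makes $G_A$ a
topological $\ell$-group and is the finest group topology inducing the
topology of $A$ (Theorem~\ref{thm:lifting}). The topological MV-algebra
$A$ is arbitrary.

\item \emph{Adjunction.} The canonical lifting is a fully faithful left
adjoint of the unit-interval functor (Theorem~\ref{thm:adjunction}).

\item \emph{Applications.} The retraction and separation theorems
(Corollary~\ref{cor:separation}) and the Riesz-space lifting
(Proposition~\ref{prop:riesz}) of~\cite{JZY} follow in a few lines each.
\end{itemize}

The proofs of the two theorems use only Mundici's algebraic equivalence
and the elementary facts listed in Section~\ref{sec:prelim}. No result
of~\cite{JY} or~\cite{JZY} is assumed. We do take the definition of the
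canonical topology from~\cite{JY}, and Remark~\ref{rem:sources} records
the origin of the other ingredients.

Section~\ref{sec:lifting} contains the whole proof,
Section~\ref{sec:applications} the applications, and
Section~\ref{sec:conclusion} some closing comments.

\medskip
\noindent\textbf{Note on related work.}
According to a note in~\cite{JZY}, Meng, Shen and Zhang~\cite{MSZ}
obtained the representation and the adjunction independently, by
another method. We have not seen their text. Our comparison of proofs
is therefore with~\cite{JZY}, and we cannot exclude some overlap
with~\cite{MSZ}.

\section{Preliminaries}\label{sec:prelim}

All groups are abelian, and no separation axiom is assumed unless
stated.

An \emph{$\ell$-group} is a group $G$ with a translation-invariant
lattice order. Its lattice is distributive, addition distributes over
$\vee$ and $\wedge$, and negation interchanges $\vee$ and $\wedge$;
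see~\cite{Darnel}. Writing $g^+=g\vee0$ and $g^-=(-g)\vee0$, one has
\begin{equation}\label{eq:basic}
g=g^+-g^-,\qquad g\vee h=h+(g-h)^+,\qquad g\wedge h=g-(g-h)^+.
\end{equation}
An element $u\geq0$ is a \emph{strong unit} if each $g\in G$ lies below
$nu$ for some $n\geq1$.

For any $u\geq0$, the interval $\Gamma(G,u)=[0,u]$ is an MV-algebra with
operations $a\oplus b=(a+b)\wedge u$ and $\neg a=u-a$; see~\cite{CDM}.
We use the derived operations
\[
a\odot b:=\neg(\neg a\oplus\neg b)=(a+b-u)^+,\qquad
a\ominus b:=a\odot\neg b=(a-b)^+.
\]

\begin{theorem}[Mundici equivalence, \cite{Mundici}]\label{thm:mundici}
The functor $\Gamma$, acting on morphisms by restriction, is an
equivalence from the category of $\ell$-groups with strong unit and
unit-preserving $\ell$-group homomorphisms to the category of
MV-algebras.
\end{theorem}

We fix a quasi-inverse $\Xi$, write $\Xi(A)=(G_A,u_A)$, and let
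$\varphi_A:A\to[0,u_A]$ be the natural isomorphism.

\begin{definition}
A \emph{topological MV-algebra}~\cite{Hoo} is an MV-algebra with a
topology for which $\neg$ is continuous and $\oplus$ is jointly
continuous. A \emph{topological $\ell$-group} is an $\ell$-group with a
group topology for which $\vee$ and $\wedge$ are jointly continuous.
\end{definition}

In a topological MV-algebra, $\odot$ and $\ominus$ are jointly
continuous as well. Let $\TopMV$ be the category of topological
MV-algebras, and $\TopLG$ that of topological $\ell$-groups with a
distinguished strong unit. In both, the morphisms are the algebraic
morphisms that are continuous.

We need three standard facts. For the first two see
\cite[I.2.3 and III.1.2]{Bourbaki}, and for the third see~\cite{Riehl}.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:initial} Let $X$ carry the \emph{initial topology} of a
family of maps $f_i:X\to Y_i$ into topological spaces, that is, the
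coarsest topology making them all continuous. Then a map $h$ from a
space into $X$ is continuous if and only if every $f_i\circ h$ is.

\item\label{F:group} Let $\mathcal B$ be a filter basis of symmetric
subsets of an abelian group, all containing $0$. If each
$W\in\mathcal B$ contains $W'+W'$ for some $W'\in\mathcal B$, then
$\mathcal B$ is a neighbourhood basis at $0$ for a unique group
topology.

\item\label{F:adjoint} A left adjoint is fully faithful if and only if
the unit of the adjunction is an isomorphism.
\end{enumerate}

Finally, for a subset $U$ and subsets $S_i\ni0$ of an $\ell$-group $G$,
we follow~\cite{JY} in writing
\[
U^\triangle=\{g\in G:g^+,g^-\in U\},\qquad
\sum_{i=1}^\infty S_i=\bigcup_{n\geq1}(S_1+\cdots+S_n).
\]
The set $U^\triangle$ is symmetric, and $U^\triangle\subseteq U-U$ by
\eqref{eq:basic}.

\section{Topological lifting of Mundici equivalence}\label{sec:lifting}

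Fix an $\ell$-group $G$, an element $u\geq0$, and a topology $\tau$
making $A=[0,u]$ a topological MV-algebra. Let $\mathcal V(0)$ be the
set of neighbourhoods of $0$ in $(A,\tau)$, and define the
\emph{truncation}
\[
r:G\longrightarrow A,\qquad r(g)=(g\vee0)\wedge u=(g\wedge u)\vee0.
\]
We begin with the \emph{canonical topology} $\tau_G$ of Jia and
Yang~\cite{JY}.

\begin{lemma}\label{lem:canonical}
The sets $\sum_{i=1}^\infty U_i^\triangle$, with all
$U_i\in\mathcal V(0)$, form a neighbourhood basis at $0$ for a group
topology $\tau_G$ on $G$. The inclusion $(A,\tau)\to(G,\tau_G)$ is
continuous.
\end{lemma}

\begin{proof}
These sets are symmetric and contain $0$. They form a filter basis,
since two sequences $(U_i)$ can be intersected term by term. With
$V_i=U_{2i-1}\cap U_{2i}$ we have
$\sum_iV_i^\triangle+\sum_iV_i^\triangle\subseteq\sum_iU_i^\triangle$,
so \ref{F:group} applies.

For $a\in A$, the set $a+\sum_iU_i^\triangle$ contains
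\[
A\cap(a+U_1^\triangle)
=\{b\in A:b\ominus a\in U_1,\ a\ominus b\in U_1\},
\]
which is a $\tau$-neighbourhood of $a$ because $\ominus$ is continuous.
\end{proof}

The topology $\omega$ in the next lemma need not be a group topology.

\begin{lemma}[Comparison]\label{lem:comparison}
Let $\omega$ be a topology on $G$ for which the two maps
\[
(G,\omega)\times(A,\tau)\longrightarrow(G,\omega),\qquad
(g,a)\longmapsto g\pm a,
\]
are continuous. Then $\omega\subseteq\tau_G$.
\end{lemma}

\begin{proof}
Let $x\in O_0\in\omega$. The map $(g,a,b)\mapsto g+a-b$ is continuous
and sends $(x,0,0)$ to $x$. We can therefore choose, for $n=1,2,\ldots$
in turn, sets $O_n\in\omega$ and $U_n\in\mathcal V(0)$ with $x\in O_n$
and $O_n+U_n-U_n\subseteq O_{n-1}$. Then
$O_n+U_n^\triangle\subseteq O_{n-1}$, and hence
\[
x+U_n^\triangle+U_{n-1}^\triangle+\cdots+U_1^\triangle\subseteq O_0
\qquad(n\geq1).
\]
Thus $O_0$ contains the $\tau_G$-neighbourhood $x+\sum_iU_i^\triangle$
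of $x$.
\end{proof}

The only algebraic computation in the proof is the following.

\begin{lemma}[Carry rule]\label{lem:carry}
Let $g\in G$ and $a\in A$, and put $c=a\odot r(g+u)$. Then
\[
(g+a)^+=g^++c\qquad\text{and}\qquad r(g+a)=r(g)\oplus c.
\]
\end{lemma}

\begin{proof}
We have $r(g+u)-u=(g\wedge0)\vee(-u)=(-g^-)\vee(-u)$. Using $a\leq u$,
$a\geq0$ and $c\geq0$ in the three lines respectively, we get
\begin{align*}
c&=(a-g^-)\vee(a-u)\vee0=(a-g^-)\vee0,\\
g^++c&=(g+a)\vee g\vee0=(g+a)^+,\\
r(g)\oplus c&=(g^++c)\wedge(u+c)\wedge u=(g+a)^+\wedge u=r(g+a).
\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{prop:continuity}
The truncation $r:(G,\tau_G)\to(A,\tau)$ and the positive-part map
$(G,\tau_G)\to(G,\tau_G)$ are continuous.
\end{proposition}

\begin{proof}
Let $\omega$ be the initial topology on $G$ of the maps
\[
\begin{aligned}
r_x&:G\to(A,\tau), & r_x(g)&=r(x+g),\\
p_x&:G\to(G,\tau_G),\qquad & p_x(g)&=(x+g)^+,
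\end{aligned}
\]
where $x$ ranges over $G$. Lemma~\ref{lem:carry}, applied to $x+g$,
gives
\begin{equation}\label{eq:closed}
\begin{aligned}
r_x(g+a)&=r_x(g)\oplus\bigl(a\odot r_{x+u}(g)\bigr),\\
p_x(g+a)&=p_x(g)+\bigl(a\odot r_{x+u}(g)\bigr).
\end{aligned}
\end{equation}
Regard the right-hand sides as functions of
$(g,a)\in(G,\omega)\times(A,\tau)$. The first is continuous into
$(A,\tau)$, since $\oplus$ and $\odot$ are continuous. The second is
continuous into $(G,\tau_G)$, by the continuity of $\odot$ and
Lemma~\ref{lem:canonical}. By \ref{F:initial}, the map
$(g,a)\mapsto g+a$ is continuous into $(G,\omega)$.

The translation $g\mapsto g-u$ is $\omega$-continuous by
\ref{F:initial}, as $r_x(g-u)=r_{x-u}(g)$ and $p_x(g-u)=p_{x-u}(g)$.
So $(g,a)\mapsto g-a=(g-u)+\neg a$ is also continuous into $(G,\omega)$.

Lemma~\ref{lem:comparison} now gives $\omega\subseteq\tau_G$. In
particular, $r_0$ and $p_0$ are continuous on $(G,\tau_G)$.
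\end{proof}

We can now prove the representation theorem
\cite[Theorem~2.11 and Remark~2.13(1)]{JZY}. For an arbitrary
topological MV-algebra $(A,\tau)$, let $\tau_{G_A}$ be the canonical
topology on $G_A$ obtained after transporting $\tau$ to $[0,u_A]$ along
$\varphi_A$.

\begin{theorem}\label{thm:lifting}
The following hold for every topological MV-algebra $(A,\tau)$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $(G_A,\tau_{G_A})$ is a topological $\ell$-group.
\item The MV-isomorphism $\varphi_A$ is a homeomorphism of $(A,\tau)$
onto the subspace $[0,u_A]$ of $(G_A,\tau_{G_A})$.
\item A group homomorphism $F$ from $(G_A,\tau_{G_A})$ to a topological
group is continuous if and only if $F\circ\varphi_A$ is continuous.
In particular, $\tau_{G_A}$ is the finest group topology on $G_A$ for
which \textup{(2)} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $(G,u)=(G_A,u_A)$ and identify $A$ with $[0,u]$ by $\varphi_A$.

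(1) By Lemma~\ref{lem:canonical}, $\tau_G$ is a group topology. The
lattice operations are jointly continuous by
Proposition~\ref{prop:continuity} and \eqref{eq:basic}.

(2) The inclusion $(A,\tau)\to(G,\tau_G)$ is continuous and has the
continuous left inverse $r$, so it is a topological embedding.

(3) Necessity follows from (2). If $F|_A$ is continuous, let $\omega$ be
the initial topology of $F$. Since $F(g\pm a)=F(g)\pm F(a)$, the
hypothesis of Lemma~\ref{lem:comparison} holds by \ref{F:initial}. Hence
$\omega\subseteq\tau_G$, which means that $F$ is continuous. For the
last assertion, take for $F$ the identity map from $(G,\tau_G)$ to $G$
with any group topology inducing $\tau$.
\end{proof}

The categorical form \cite[Theorem~2.12]{JZY} is a formal consequence.

\begin{theorem}\label{thm:adjunction}
The assignments $\Xi(A,\tau)=(G_A,u_A,\tau_{G_A})$ and
$\Gamma(H,v,\sigma)=([0,v],\sigma|_{[0,v]})$, with the algebraic action
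on morphisms, define functors
\[
\Xi:\TopMV\rightleftarrows\TopLG:\Gamma
\]
with $\Xi\dashv\Gamma$. The unit is the natural isomorphism $\varphi$.
Hence $\Xi$ is fully faithful and is an equivalence of $\TopMV$ with its
essential image.
\end{theorem}

\begin{proof}
The operations $(a+b)\wedge v$ and $v-a$ are continuous on $[0,v]$, and
restrictions of continuous maps are continuous. So $\Gamma$ is a
functor. If $f:A\to B$ is a morphism of $\TopMV$, then
$\Xi(f)\circ\varphi_A=\varphi_B\circ f$ is continuous, and therefore so
is $\Xi(f)$ by Theorem~\ref{thm:lifting}(3). So $\Xi$ is a functor.

By Theorem~\ref{thm:mundici}, $F\mapsto\Gamma(F)\circ\varphi_A$ is a
natural bijection from the unit-preserving $\ell$-group homomorphisms
$G_A\to H$ to the MV-homomorphisms $A\to[0,v]$. By
Theorem~\ref{thm:lifting}(3) it restricts to a bijection between the
continuous ones. This is the adjunction. Its unit $\varphi$ is an
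isomorphism by Theorem~\ref{thm:lifting}(2), and \ref{F:adjoint} gives
the rest.
\end{proof}

\begin{remark}\label{rem:sources}
(1) Summability \cite[Definition~2.3]{JZY} asks that, for all $a\in A$
and $U\in\mathcal V(0)$, the $\tau$-neighbourhood $A\cap(a+U^\triangle)$
of $a$ contain a set $A\cap(a+\sum_iV_i^\triangle)$ with
$V_i\in\mathcal V(0)$. This is immediate from
Theorem~\ref{thm:lifting}(2), and strong summability is then
Theorem~\ref{thm:lifting}(1). Thus
\cite[Propositions~2.9 and~2.10]{JZY} are recovered too.

\smallskip
(2) The lemmas have clear antecedents. The first identity of
Lemma~\ref{lem:carry} is the case of a positive increment in a formula
from the proof of \cite[Proposition~2.10]{JZY}. The second is the rule
for adding a one-term good sequence in Mundici's construction of $G_A$
\cite[Chapter~2]{CDM}, written for arbitrary $g$. Nested choices of
neighbourhoods like the one in Lemma~\ref{lem:comparison} are made
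twice in~\cite{JZY}, in powers of $A$. They are also familiar from
mixed topologies~\cite{Wiweger} and inductive limits of topological
groups~\cite{TSH}.

What we add is the statement of Lemma~\ref{lem:comparison} for arbitrary
topologies, together with the observation that the family $(r_x,p_x)$
is closed under the recursion \eqref{eq:closed}. One initial topology
then replaces both the coordinate maps and the inductions
of~\cite{JZY}.

\smallskip
(3) The proof of Proposition~\ref{prop:continuity} does not require $u$
to be a strong unit. So for any $\ell$-group $G$ and any $u\geq0$, every
topology making $[0,u]$ a topological MV-algebra is induced by one
making $G$ a topological $\ell$-group.
\end{remark}

\section{Applications}\label{sec:applications}

The statements of this section are known, and we include them to show
how directly they follow from Section~\ref{sec:lifting}. We identify $A$
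with $[0,u_A]$. We also use two standard properties of a strong unit $u$
of an $\ell$-group $G$: the interval $[0,u]$ generates $G$ as a group,
and $g\wedge u=0$ implies $g=0$; see~\cite{Darnel}.

\subsection{Topological properties of MV-algebras}

The next statement is contained in
\cite[Propositions~3.1 and~3.3, Corollary~3.2]{JZY}. Complete regularity
was proved directly by Xie and Yang~\cite{XY}, and \cite{JZY} also
credits it to Luan.

\begin{corollary}\label{cor:separation}
Every topological MV-algebra $A$ is a retract of $(G_A,\tau_{G_A})$.
If $A$ is $T_0$, then $G_A$ is Hausdorff and $A$ is completely regular.
\end{corollary}

\begin{proof}
The retraction is $r$. Let $A$ be $T_0$, and let $g$ lie in the closure
of $\{0\}$ in $G_A$. Then $g$, $-g$ and $0$ are topologically
indistinguishable, hence so are their images under $r$. Thus
$g^+\wedge u_A=g^-\wedge u_A=0$, and $g=0$. So $G_A$ is a Hausdorff
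topological group. Such groups and their subspaces are completely
regular.
\end{proof}

\subsection{Riesz MV-algebras}

By~\cite{DL}, every Riesz MV-algebra is isomorphic to the interval
$A=[0,u]$ of a Riesz space $E$ with strong unit $u$, with the inherited
multiplication by scalars from $I=[0,1]$. It is \emph{topological} if it
is a topological MV-algebra and $I\times A\to A$ is jointly continuous.
The following is the representation statement of
\cite[Proposition~3.6]{JZY}.

\begin{proposition}\label{prop:riesz}
If $A=[0,u]\subseteq E$ is a topological Riesz MV-algebra, then scalar
multiplication $\mathbb R\times E\to E$ is jointly continuous for the
canonical topology. Hence $A$ is the unit interval of a topological
Riesz space.
\end{proposition}

\begin{proof}
Give $H=C(I,E)$ the compact-open topology. As $I$ is compact Hausdorff,
a map from a space $Z$ to $H$ is continuous if and only if the
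associated map $I\times Z\to E$ is \cite[Theorem~46.11]{Munkres}. In
particular, $H$ is a topological group under pointwise addition.

Put $F(g)(\lambda)=\lambda g$. By hypothesis, $F$ maps $A$ continuously
into $H$. Since $F$ is additive and $A$ generates $E$, it is a
homomorphism $E\to H$, and it is continuous by
Theorem~\ref{thm:lifting}(3). So scalar multiplication is continuous on
$I\times E$. The formula $\lambda g=kg+(\lambda-k)g$ gives continuity on
each set $[k,k+1]\times E$, $k\in\mathbb Z$, and these sets form a
locally finite closed cover of $\mathbb R\times E$.
\end{proof}

\section{Conclusion and future directions}\label{sec:conclusion}

The topological lifting of Mundici equivalence
(Theorems~\ref{thm:lifting} and~\ref{thm:adjunction}) rests on two
facts. The canonical topology contains every topology for which adding
and subtracting one element of $A$ is jointly continuous
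(Lemma~\ref{lem:comparison}). Adding one element of $A$ changes
truncations and positive parts by a carry computed inside $A$
(Lemma~\ref{lem:carry}).

Jia, Zhao and Yang~\cite{JZY} ask about an extension to
pseudo-MV-algebras, whose enveloping groups need not be abelian. Our
argument does not settle this, because Lemma~\ref{lem:canonical} already
uses commutativity, both to interleave two sums and through
\ref{F:group}. A first step would be to find, in that setting, a group
topology for which the inclusion of $A$ is continuous and a two-sided
version of Lemma~\ref{lem:comparison} holds.

\end{document}
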